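# Weighted composition operators on the Schwartz space with polynomial symbols: a complete ergodic classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ be a real polynomial of degree at least two. Asensio, Jordá and Kalmes proved that f ↦ ψ·(f∘φ) is power bounded on 𝒮(ℝ) for *every* multiplier ψ exactly when φ has no fixed point. We decide the question for each individual pair (ψ,φ). For each pair, power boundedness, mean ergodicity, Cesàro boundedness and polynomial growth of the iterates are equivalent. They are characterized by the behaviour of ψ on the closure of the periodic points of φ. We also determine the spectrum of f ↦ f∘φ for every such polynomial.

## 1. Introduction

Throughout, φ is a real polynomial of degree at least 2, $\varphi^n$ is its $n$-th iterate, and $\mathcal S=\mathcal S(\mathbb R)$. The complex weight ψ belongs to $\mathcal O_M(\mathbb R)$: it is smooth, and each of its derivatives has polynomial growth. These are exactly the weights for which
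$$Tf=C_{\psi,\varphi}f=\psi\cdot(f\circ\varphi)$$
acts on $\mathcal S$ [1, Remark 2.5]. We write $C_\varphi=C_{1,\varphi}$. The iterates of $T$ are
$$T^nf=w_n\cdot(f\circ\varphi^n),\qquad w_n=\prod_{j=0}^{n-1}\psi\circ\varphi^j .$$

The operator $T$ is *power bounded* if $\{T^n\}$ is equicontinuous, and *Cesàro bounded* if the means $T_{[n]}=\frac1n\sum_{j=1}^nT^j$ are equicontinuous. It is *(uniformly) mean ergodic* if these means converge pointwise (uniformly on bounded sets).

### Previous results

Fernández, Galbis and Jordá [4] proved that $C_\varphi$ is power bounded, or mean ergodic, if and only if φ has no fixed point. The main theorem of Asensio, Jordá and Kalmes [1, Theorem 5.10], corrected in [2], adds further equivalent conditions:

- $C_\varphi$ is Cesàro bounded;
- for every ψ, the operator $C_{\psi,\varphi}$ is power bounded (or is mean ergodic, or has iterates tending to 0).

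When φ has a fixed point, as it does in every odd degree, this does not say which weights work. The general criterion [1, Theorem 4.2] asks for uniform estimates on all derivatives of all iterates.

The erratum [2] also refers to further work by S. Li, which I have not been able to consult. According to [2], it contains results related to the withdrawn Proposition 5.5 of [1]. It also observes that, for an expanding affine symbol, power boundedness forces the weight to vanish at the fixed point.

The spectrum of $C_\varphi$ was determined in [5] for polynomials without fixed points, for quadratics, for cubics with positive leading coefficient, and in some further special cases. The general case was left open there, already for cubics with negative leading coefficient.

### New results

A *cycle* is a real periodic orbit $O$ of φ. Its multiplier and its weight are
$$m(O)=\prod_{a\in O}\varphi'(a),\qquad w(O)=\prod_{a\in O}\psi(a).$$
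The cycle is *attracting*, *neutral* or *repelling* according as $|m(O)|$ is less than, equal to or greater than 1.

Let $K$ be the set of real points with bounded orbit. Let $\Lambda\subset K$ be the closure of the union of the neutral and repelling cycles. Both sets are compact and forward invariant. Consider three conditions.

- **(C1)** $w(O)=0$ for every repelling cycle $O$.
- **(C2)** $|w(O)|\le1$ for every attracting cycle $O$.
- **(C3)** For every $x\in\Lambda$ there is $n\ge1$ with $|w_n(x)|<1$.

**Theorem A.** For every pair (ψ,φ) the following are equivalent.

- (a) $T$ is power bounded.
- (b) $T$ is uniformly mean ergodic.
- (c) $T$ is mean ergodic.
- (d) $T$ is Cesàro bounded.
- (e) $\{n^{-s}T^n:n\ge1\}$ is equicontinuous for some $s\ge0$.
- (f) Conditions (C1), (C2) and (C3) hold.
- (g) $\mathcal S=E\oplus F$ with $E,F$ closed and $T$-invariant, where $\{\theta^{-n}T^n|_E\}$ is equicontinuous for some $\theta\in(0,1)$, and $F$ is spanned by finitely many eigenvectors with unimodular eigenvalues.

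In this case one can take $E=\{f:f|_P=0\}$, where $P$ is the union of the attracting cycles with $|w(O)|=1$. In particular, $T^n\to0$ if and only if (f) holds and $P=\emptyset$.

Put $\rho=\lim_n(\max_K|w_n|)^{1/n}$, with $\rho=0$ if $K=\emptyset$. The limit exists by submultiplicativity. The spectrum $\sigma(T)$ is the set of λ for which $\lambda-T$ has no continuous inverse.

**Theorem B.**

1. If (C1) holds, then $\{r^{-n}T^n\}$ is equicontinuous for every $r>\rho$ and for no $r\in(0,\rho)$. Moreover, $\sigma(T)\subset\{|\lambda|\le\rho\}$.
2. If (C1) fails, then $\{r^{-n}T^n\}$ is equicontinuous for no $r>0$. Moreover, $\sigma(T)\supset\{|\lambda|>\rho\}$.

**Corollary C.** Suppose that ψ has finitely many zeros in $K$, for instance that it is a nonzero polynomial. Then (a)–(g) hold if and only if φ has finitely many cycles, and $w(O)=0$ on the repelling ones, $|w(O)|<1$ on the neutral ones, and $|w(O)|\le1$ on the attracting ones.

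**Corollary D.** For every real polynomial φ of degree at least 2,
$$\sigma(C_\varphi)\setminus\{0\}=\begin{cases}\emptyset&\text{if φ has no fixed point},\\ \{0<|\lambda|\le1\}&\text{if φ has a fixed point but no repelling cycle},\\ \mathbb C\setminus\{0\}&\text{if φ has a repelling cycle}.\end{cases}$$

By [5], $0\in\sigma(C_\varphi)$ exactly when φ′ has a real zero, so this determines the whole spectrum.

Theorem A contains [1, Theorem 5.10]. If φ has no fixed point, then $K=\emptyset$ and (f) is vacuous. If φ has a fixed point, then $\varphi^2(x)-x$ has a real zero, and it has the sign of $x$ near $+\infty$ or near $-\infty$. At its outermost zero on that side, $(\varphi^2)'\ge1$. Thus $\Lambda\neq\emptyset$, and (C3) fails for $\psi=1$.

The necessity of (C1) and (C2) is a familiar computation with jets at periodic points; compare [5], [7] and Li's observation above. The substantial points are the sufficiency of (f), proved in §3, and the necessity of (C3) under the weak hypothesis (e), proved in §4. No hyperbolicity of φ is assumed. In §6 we show that (C3) cannot be tested on cycles alone, and that (c)⇒(a) fails in degree one and in dimension two.

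## 2. Dynamical preliminaries

Besides basic ergodic theory, we use Fatou's theorem that a polynomial of degree at least 2 has only finitely many non-repelling cycles [11, §13].

Fix $R\ge2$ such that $|\varphi(x)|\ge|x|^{3/2}$ for $|x|\ge R$, and put $I=[-R,R]$. Then $\mathbb R\setminus I$ is forward invariant and $K\subset(-R,R)$.

All measures are Borel probability measures. Invariant measures are carried by $K$, so the logarithmic integrals below are defined in $[-\infty,\infty)$. The letters $C,c$ denote positive constants that may change from line to line.

The first lemma is a quantitative form of a classical fact of interval dynamics (see [3, Chapter IV]).

**Lemma 1.** Suppose that the points $\varphi^{i_1}(x),\dots,\varphi^{i_r}(x)$, where $0\le i_1\le\dots\le i_r\le N$, lie in an interval $L$ and do not form a weakly monotone sequence. Then $L$ contains a periodic point of period at most $N^2$.

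*Proof.* There are $u,v\in L$ and $1\le m,n\le N$ with $u<\varphi^m(u)\in L$ and $v>\varphi^n(v)\in L$. If the conclusion fails, then $\varphi^j-\mathrm{id}$ has constant nonzero sign on $L$ for each $1\le j\le mn$.

Thus $\varphi^m>\mathrm{id}$ on $L$. If $\varphi^{im}>\mathrm{id}$ on $L$ and $i<n$, then $\varphi^{(i+1)m}(u)>\varphi^m(u)>u$, so $\varphi^{(i+1)m}>\mathrm{id}$ on $L$. Hence $\varphi^{mn}>\mathrm{id}$ on $L$. The same argument with $v$ gives $\varphi^{mn}<\mathrm{id}$, a contradiction. ∎

**Lemma 2.** Every ergodic measure is carried by Λ or by an attracting cycle. If (C3) holds, there is $c>0$ such that $\int\log|\psi|\,d\mu\le-c$ for every invariant measure μ carried by Λ.

*Proof.* An ergodic measure with an atom is carried by a cycle. Let μ be ergodic and non-atomic, and let $L$ be an interval with $\mu(L)>0$. Split $L$ into two intervals of positive measure. A typical orbit visits both infinitely often, so $L$ contains a periodic point by Lemma 1. Hence μ is carried by the closure of the periodic points. This set differs from Λ by a finite set, so $\mu(\Lambda)=1$.

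Under (C3), compactness gives $N$ and $\eta\in(0,1)$ such that each $x\in\Lambda$ satisfies $|w_n(x)|\le\eta$ for some $1\le n\le N$. Cutting orbits into such blocks gives $\max_\Lambda|w_n|\le C\eta^{n/N}$. Now use $\int\log|\psi|\,d\mu=\frac1n\int\log|w_n|\,d\mu$. ∎

The next lemma adapts Katok's closing argument [8] so that the resulting cycle avoids the zeros of ψ.

**Lemma 3.** Assume (C1). If μ is ergodic and $\int\log|\varphi'|\,d\mu>0$, then $\int\log|\psi|\,d\mu=-\infty$.

*Proof.* Suppose not. Then $\log h\in L^1(\mu)$, where $h=\min(|\psi|,|\varphi'|)$. Apply Birkhoff's theorem and Poincaré recurrence in the natural extension of μ. This gives points $y_0,y_1,\dots\in K$ with $\varphi(y_{n+1})=y_n$ and $h(y_n)>0$ such that

- $D_n=\prod_{j=1}^n|\varphi'(y_j)|$ grows exponentially;
- $\frac1n\log h(y_n)\to0$;
- $\liminf_n|y_n-y_0|=0$.

Let $H$ be a Lipschitz constant for φ′ and ψ on $[-R-1,R+1]$. Choose $\delta>0$ so small that $2\delta/D_n\le1$ for all $n\ge0$ and
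$$\sum_{n\ge1}\varepsilon_n\le\tfrac12,\qquad\text{where }\varepsilon_n=\frac{2H\delta}{D_n\,h(y_n)}.$$
Put
$$\delta_n=\frac{\delta}{D_n\prod_{j=1}^n(1-\varepsilon_j)}\le\frac{2\delta}{D_n},\qquad V_n=[y_n-\delta_n,\,y_n+\delta_n].$$
For $n\ge1$ we have, on $V_n$,
$$|\psi|\ge(1-\varepsilon_n)|\psi(y_n)|>0,\qquad|\varphi'|\ge(1-\varepsilon_n)|\varphi'(y_n)|=\delta_{n-1}/\delta_n .$$
So φ has a continuous inverse branch $V_{n-1}\to V_n$.

Choose $n$ with $V_n\subset V_0$ and $\delta_n<\delta$. The composite branch $V_0\to V_n$ has a fixed point $a$. Then $\varphi^n(a)=a$, and $\varphi^j(a)\in V_{n-j}$ for $0\le j<n$. Therefore $|(\varphi^n)'(a)|\ge\delta/\delta_n>1$ and $w_n(a)\ne0$. This contradicts (C1). ∎

We also need a standard semi-uniform ergodic estimate (compare [12]).

**Lemma 4.** Let $X\subset I$ be compact, $u$ continuous and $r>0$. Suppose that $\int\log|u|\,d\mu<\log r$ for every ergodic μ carried by $X$. Then
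$$\prod_{j=0}^{n-1}|u(\varphi^j(x))|\le Cr^n\quad\text{whenever }x,\dots,\varphi^{n-1}(x)\in X .$$

*Proof.* Otherwise there are orbit segments in $X$, of lengths $n_i\to\infty$, along which the product is at least $r^{n_i}$. A weak limit ν of their empirical measures is invariant and carried by $X$. Since $\log|u|$ is upper semicontinuous, $\int\log|u|\,d\nu\ge\log r$. The ergodic decomposition of ν gives a contradiction. ∎

## 3. Upper bounds for the iterates

We use the norms $\|f\|_k=\sup_x\max_{0\le j\le k}(1+|x|)^k|f^{(j)}(x)|$.

Fix $k$, and let $Jf=(f,f',\dots,f^{(k)})^{\mathsf T}$, with the maximum norm on $\mathbb C^{k+1}$. By the product and chain rules,
$$J(Tf)(x)=M(x)\,Jf(\varphi(x)).$$
Here $M$ is lower triangular, its entries are polynomials in ψ and the derivatives of ψ and φ, and its diagonal entries are $M_{ll}=\psi\cdot(\varphi')^l$ for $0\le l\le k$. Hence
$$J(T^nf)(x)=M_n(x)\,Jf(\varphi^n(x)),\qquad M_n(x)=M(x)M(\varphi(x))\cdots M(\varphi^{n-1}(x)).$$

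**Lemma 5.** Let $X\subset I$, $0\le j\le k$ and $r>0$. Suppose that
$$|w_n(x)|\,|(\varphi^n)'(x)|^l\le Cr^n\qquad(j\le l\le k)$$
whenever $x,\dots,\varphi^{n-1}(x)\in X$. Then, for the same $x$ and $n$, the entries of column $j$ of $M_n(x)$ are bounded by $C'(n+1)^kr^n$.

*Proof.* The $(i,j)$ entry is a sum of products, indexed by the sequences $i=i_0\ge i_1\ge\dots\ge i_n=j$. There are at most $(n+1)^k$ such sequences. Each product has at most $k$ off-diagonal factors, which are bounded on $I$. The remaining factors form at most $k+1$ runs of a single diagonal entry $M_{ll}$ with $l\ge j$. The hypothesis bounds each run. ∎

Let $P$ be any union of attracting cycles with $|w(O)|=1$. Since these cycles are attracting and finite in number, there are a forward invariant open set $U$ with $P\subset U\subset I$ and a number $\kappa\in(0,1)$ with the following property. For every $x\in U$ there is $a\in P$ such that
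$$|\varphi^n(x)-\varphi^n(a)|+|(\varphi^n)'(x)|\le C\kappa^n\qquad(n\ge0).\tag{1}$$
If $P=\emptyset$, take $U=\emptyset$ and $\kappa=0$. The space $E=\{f\in\mathcal S:f|_P=0\}$ is closed and $T$-invariant.

**Proposition 6.** Assume (C1). Let $r>\kappa$ be such that $\int\log|\psi|\,d\mu<\log r$ for every ergodic μ not carried by $P$. Then for each $k$ there are $C$ and $k'$ with
$$\|T^nf\|_k\le C(n+1)^{2k}r^n\|f\|_{k'}\qquad(f\in E,\ n\ge0).$$
For $k=0$, condition (C1) is not needed.

*Proof.* Write $x_j=\varphi^j(x)$. We treat three regions.

*Points outside $I$.* Choose an integer $q$ with $\|M(x)\|\le|\varphi(x)|^q$ for $|x|>R$. For such $x$ and $j\le n$ we have $|x_j|\le|x_n|^{(2/3)^{n-j}}$, so $\|M_n(x)\|\le|x_n|^{3q}$. Also $|x_n|\ge2^{(3/2)^n}$. Therefore
$$(1+|x|)^k\,|J(T^nf)(x)|\le2^{-(3/2)^n}\|f\|_{k+3q+1}.\tag{2}$$

*Points in $U$.* The weight ψ has no zero on $P$, and the functions $w_n$ are uniformly bounded on $P$. By (1),
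$$|w_n(x)|\le|w_n(a)|\prod_{j\ge0}(1+C\kappa^j)\le C.$$
By (1) and Lemma 5, column 0 of $M_n(x)$ is $O((n+1)^k)$, and the other columns are $O((n+1)^k\kappa^n)$. For $f\in E$, (1) also gives $|f(x_n)|\le C\kappa^n\|f\|_1$. Hence
$$|J(T^nf)(x)|\le C(n+1)^k\kappa^n\|f\|_{k+1}.\tag{3}$$

*Points in the compact set $X=I\setminus U$.* By Lemma 3, every ergodic μ carried by $X$ satisfies
$$\int\log|\psi\cdot(\varphi')^l|\,d\mu\le\int\log|\psi|\,d\mu<\log r\qquad(0\le l\le k).$$
For $l=0$ this does not use (C1).

Let $t\le n$ be maximal with $x_0,\dots,x_{t-1}\in X$. Lemmas 4 and 5 give $\|M_t(x)\|\le C(t+1)^kr^t$. Moreover,
$$J(T^nf)(x)=M_t(x)\,J(T^{n-t}f)(x_t).$$
Either $t=n$, or one of (2) and (3) applies at $x_t$. In each case the last factor is at most $C(n+1)^kr^{n-t}\|f\|_{k'}$, with $k'=k+3q+1$. This proves the proposition. ∎

**Proof of (f)⇒(g) in Theorem A.** Let $P$ be the union of all attracting cycles with $|w(O)|=1$. By (C2), Lemma 2 and Fatou's theorem, Proposition 6 applies with some $r<1$. So $\{\theta^{-n}T^n|_E\}$ is equicontinuous for $r<\theta<1$. In particular, the Neumann series inverts $\lambda-T|_E$ whenever $|\lambda|=1$.

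The restriction map $\pi:\mathcal S\to\mathbb C^P$ is onto and has kernel $E$. It satisfies $\pi T=B\pi$, where $(Bv)(a)=\psi(a)v(\varphi(a))$. On the coordinates of a cycle $O$ of period $p$ we have $B^p=w(O)\,\mathrm{id}$. Thus $B$ is diagonalizable with unimodular eigenvalues.

If $Bv=\lambda v$ and $\pi f=v\neq0$, then $(\lambda-T)f\in E$, and
$$f-(\lambda-T|_E)^{-1}(\lambda-T)f$$
is a λ-eigenvector of $T$ that restricts to $v$. Lifting an eigenbasis of $B$ in this way gives the complement $F$. ∎

The implications (g)⇒(a)⇒(e) and (g)⇒(b)⇒(c) are immediate, and (c)⇒(d) is the Banach–Steinhaus theorem. The identity $T^n=nT_{[n]}-(n-1)T_{[n-1]}$ gives (d)⇒(e). It remains to prove (e)⇒(f).

## 4. Polynomial growth forces (C1)–(C3)

Assume (e). Fix $\chi\in C_c^\infty(\mathbb R)$ equal to 1 near $I$, and put $f_{b,k}(x)=\chi(x)(x-b)^k$. For fixed $k$, the family $\{f_{b,k}:b\in I\}$ is bounded in $\mathcal S$.

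### Step 1. Repelling and attracting cycles

If $a$ lies on a cycle $O$ of period $p$, then
$$(T^{np}f_{a,k})^{(k)}(a)=k!\,\bigl(w(O)\,m(O)^k\bigr)^n.\tag{4}$$
Hence $|w(O)|\,|m(O)|^k\le1$ for all $k\ge0$. This gives (C1), and $|w(O)|\le1$ for every cycle. In particular (C2) holds.

### Step 2. Neutral cycles satisfy $|w(O)|<1$

Suppose that $O\ni a$ is neutral, of period $p$, with $|w(O)|=1$. Consider the formal Taylor series
$$G(z)=\varphi^{2p}(a+z)-a,\qquad W(z)=w(O)^{-2}\,w_{2p}(a+z).$$
Both $W$ and $G/z$ have constant term 1, and $G\neq z$. Let $d\ge1$ be the least index at which one of these two series has a nonzero coefficient. Write
$$W=1+\alpha z^d+\cdots,\qquad G/z=1+\beta z^d+\cdots,\qquad(\alpha,\beta)\ne(0,0).$$

On $\mathbb C[[z]]$ define $Sg=W\cdot(g\circ G)$ and $D=S-\mathrm{id}$. Then $D$ raises the order of vanishing by at least $d$, and
$$Dz^i=(\alpha+i\beta)z^{i+d}+\cdots.$$
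Choose $j$ such that $\alpha+i\beta\neq0$ for all integers $i\ge j$, and choose an integer $l>s$. Then $D^lz^j$ has order exactly $j+ld$. So the coefficient of $z^{j+ld}$ in
$$S^nz^j=\sum_i\binom ni D^iz^j$$
is a polynomial in $n$ of degree exactly $l$.

Up to a unimodular factor, this is a Taylor coefficient of $T^{2pn}f_{a,j}$ at $a$. By (e) it is $O(n^s)$, a contradiction.

### Step 3. Two properties of an orbit that violates (C3)

Suppose that some $x_0\in\Lambda$ satisfies $|w_n(x_0)|\ge1$ for all $n$. Put $x_i=\varphi^i(x_0)$. On $K$ we have $|w_i|=|T^i\chi|\le C(i+1)^s$. Therefore
$$|w_n(x_i)|=\frac{|w_{n+i}(x_0)|}{|w_i(x_0)|}\ge c\,(i+1)^{-s}\qquad(i,n\ge0).\tag{5}$$

The first property says that the expansion along this orbit is subpolynomial.

**(P1)** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that*
$$|\varphi^n(x_i)-\varphi^n(y)|\le C_\varepsilon(i+n+1)^\varepsilon\,|x_i-y|\qquad(y\in K,\ i,n\ge0).$$

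To prove it, put $b=\varphi^n(y)$. The function $T^nf_{b,k}$ vanishes to order at least $k$ at $y$. Its $k$-th derivative is bounded by $C_k(n+1)^s$, uniformly in $b$. By Taylor's formula,
$$|w_n(x_i)|\,|\varphi^n(x_i)-\varphi^n(y)|^k\le C_k(n+1)^s|x_i-y|^k .$$
Use (5) and take $k$-th roots, with $k>2s/\varepsilon$.

The second property says that the orbit does not approach periodic points at a polynomial rate.

**(P2)** *Let $\gamma>0$. For all sufficiently large $N$, no periodic point of period at most $N$ lies within distance $N^{-\gamma}$ of $\{x_0,\dots,x_N\}$.*

To prove it, suppose that $y$ has period $p\le N$ and that $|x_i-y|\le N^{-\gamma}$ with $i\le N$. In each of three cases we bound $N$ independently of $y$ and $i$.

*The point $y$ is attracting.* The finitely many attracting periodic points are isolated among the periodic points. So they have positive distance from Λ, which contains $x_i$. This bounds $N$.

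*The point $y$ is repelling.* Fix $k>2s/\gamma$. By (C1), $w_{kp}=\prod_{j<k}w_p\circ\varphi^{jp}$ vanishes to order at least $k$ at $y$. Taylor's formula for $T^{kp}\chi$, together with (5), gives
$$c(N+1)^{-s}\le|w_{kp}(x_i)|\le C_k(kN+1)^sN^{-\gamma k}.$$
This bounds $N$.

*The point $y$ is neutral.* Let $p_0$ be a common period of the finitely many neutral cycles. By Step 2 there are $\eta>0$ and $\tau<1$ such that $|w_{p_0}|\le\tau$ within distance η of these cycles. For large $N$, (P1) with $\varepsilon=\gamma/2$ gives $|\varphi^{jp_0}(x_i)-y|\le\eta$ for all $j\le N$. Hence $|w_{Np_0}(x_i)|\le\tau^N$. By (5), this bounds $N$.

### Step 4. Properties (P1) and (P2) are incompatible

Call $(t,m)$ a *close return* if $1\le m\le t$ and $|x_{t+m}-x_t|\le t^{-1/2}$.

There are close returns with $t$ arbitrarily large. Indeed, two of the points $x_N,\dots,x_{2N}\in I$ are within $2R/N$ of each other, and $2R/N\le(2N)^{-1/2}$ for large $N$.

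**Claim.** *There is $t_0$ such that, if $(t,m)$ is a close return with $t\ge t_0$, then $(t',m)$ is a close return for some $t'>t$.*

Put $z_l=x_{t+lm}$. For $1\le l\le t^2$, let $L_l$ be the closed interval with endpoints $z_l$ and $z_{l+1}$. All the orbit indices involved are at most $3t^3$. Apply (P1) with $i=t$, $y=x_{t+m}$, $n=lm$ and $\varepsilon=1/24$. For large $t$ this gives
$$|L_l|\le C(3t^3)^{1/24}\,t^{-1/2}\le\tfrac12t^{-1/4}.$$

Suppose that the interiors of $L_l$ and $L_{l'}$ meet for some $l<l'$. Then the sequence $z_l,z_{l+1},z_{l'},z_{l'+1}$ is not weakly monotone. It lies in the interval $L_l\cup L_{l'}$, whose length is at most $t^{-1/4}$. By Lemma 1, this interval contains a periodic point of period at most $9t^6\le t^7$. For large $t$, this contradicts (P2) with $N=t^7$ and $\gamma=1/28$.

So the $t^2$ intervals $L_l\subset I$ have disjoint interiors. For large $t$, one of them therefore satisfies
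$$|L_l|\le2R\,t^{-2}\le(3t^3)^{-1/2}.$$
Then $t'=t+lm$ proves the claim.

Iterating the claim gives one *fixed* $m$ and infinitely many $t$ with
$$|\varphi^m(x_t)-x_t|\le t^{-1/2}.$$
Along a subsequence, $x_t$ converges to a zero $y$ of the nonzero polynomial $\varphi^m-\mathrm{id}$. If ν is the multiplicity of this zero, then $|x_t-y|\le Ct^{-1/(2\nu)}$ along the subsequence. This contradicts (P2) with $N=t$ and $\gamma=1/(4\nu)$.

Hence (C3) holds, and Theorem A is proved. ∎

## 5. Growth and spectrum

**Proof of Theorem B.** Every invariant measure satisfies
$$\int\log|\psi|\,d\mu=\lim_n\frac1n\int\log|w_n|\,d\mu\le\log\rho .\tag{6}$$

*Part 1.* Proposition 6 with $P=\emptyset$ applies to every $r>\rho$. Decreasing $r$ slightly absorbs the polynomial factor, which gives the equicontinuity. The Neumann series then inverts $\lambda-T$ for $|\lambda|>\rho$. For $r<\rho$, the sequence $r^{-n}T^n\chi$ is unbounded, because $T^n\chi=w_n$ on $K$.

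*Part 2.* Let $O\ni a$ be a repelling cycle of period $p$ with $w(O)\neq0$. The first assertion follows from the identity (4) with $k$ large.

Let $|\lambda|>\rho$. Replacing ψ by $\psi/\lambda$, we may assume that $\lambda=1>\rho$. We show that $1-T$ is not onto. Fix $r\in(\rho,1)$. By (6), Lemma 4 and the case $k=0$ of Proposition 6,
$$|w_n(x)|\le Cr^n\ \text{ if }\varphi^n(x)\in I,\qquad\|T^nf\|_0\to0\ \text{ for all }f\in\mathcal S.\tag{7}$$

Choose a small open interval $V\subset I$ around $a$ on which $|w_p|\ge\beta>0$, and an inverse branch $h:V\to V$ of $\varphi^p$ with $h(a)=a$ and $|h'|\le\tau<1$. Fix $k\ge1$ with $\tau^k<\beta$.

Choose distinct points $y_0,\dots,y_k\in V$ such that $\varphi^n(y_i)\ne y_j$ for all $n\ge1$ and all $i,j$. This is possible because each successive choice excludes only countably many points. The set
$$Z=O\cup\{\varphi^j(h^n(y_i)):0\le i\le k,\ n\ge1,\ 0\le j<np\}$$
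is closed and contains none of the $y_i$.

Take smooth functions $0\le g_i\le1$ with $g_i(y_i)=1$ and with disjoint supports in $V\setminus Z$. If the supports are small enough, then every $g=\sum c_ig_i$ with $\max|c_i|=1$ satisfies
$$\sum_{n\ge1}|T^ng(y_j)|\le\tfrac12\qquad(0\le j\le k).\tag{8}$$
Indeed, the $n$-th term is at most $Cr^n$ by (7), and any prescribed number of initial terms vanish once the supports are small.

Suppose that $g_i=f_i-Tf_i$ with $f_i\in\mathcal S$ for each $i$. By linear algebra, we can choose the $c_i$, with $\max|c_i|=1$, so that $f=\sum c_if_i$ vanishes to order at least $k$ at $a$. Let $y=y_j$, where $|c_j|=1$.

By (7), $f=\sum_{n\ge0}T^ng$ pointwise, so $|f(y)|\ge\frac12$ by (8). Since $g$ vanishes on $Z$, the equation $f=Tf+g$ gives $f(h^n(y))=w_{np}(h^n(y))\,f(y)$. Hence
$$\tfrac12\beta^n\le|f(h^n(y))|\le C\tau^{kn}\qquad\text{for all }n,$$
which is impossible. ∎

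**Proof of Corollary C.** Distinct cycles are disjoint. So if ψ has finitely many zeros in $K$, then (C1) and Fatou's theorem leave only finitely many cycles. In that case Λ is a finite union of cycles. By Lemma 2, (C3) is then equivalent to $|w(O)|<1$ on each of them. ∎

**Proof of Corollary D.** If φ has no fixed point, then $K=\emptyset$, so (C1) holds and $\rho=0$. Otherwise $\rho=1$, and (C1) says that there is no repelling cycle. It is proved in [5, §2] that $\{0<|\lambda|\le1\}\subset\sigma(C_\varphi)$ whenever φ has a fixed point. Theorem B gives the rest. ∎

## 6. Examples and sharpness

**6.1. Three quadratics.** Each polynomial below has finitely many cycles, all of period at most two. For arbitrary $\psi\in\mathcal O_M(\mathbb R)$, Theorem A reads as follows.

| φ | $C_{\psi,\varphi}$ is power bounded if and only if |
|---|---|
| $x^2+\frac14$ | $\lvert\psi(\frac12)\rvert<1$ |
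| $x^2$ | $\psi(1)=0$ and $\lvert\psi(0)\rvert\le1$ |
| $x^2-1$ | $\psi(\frac{1+\sqrt5}2)=\psi(\frac{1-\sqrt5}2)=0$ and $\lvert\psi(0)\psi(-1)\rvert\le1$ |

**6.2. Cycles alone do not suffice for general smooth weights.** Let $\varphi(x)=x^2+c_\infty$ be the Feigenbaum polynomial, and let μ be the invariant measure on its Cantor attractor. Let $\Delta_k$, for $k\ge0$, be the closed interval with endpoints $\varphi^{2^k}(0)$ and $\varphi^{2^{k+1}}(0)$. We use the following standard facts, the last of which is a form of Sullivan's real bounds (see [10, Chapters II and VI]).

- $\Delta_k$ consists of $\Delta_{k+1}$, a closed interval $D_k$, and an open gap $G_k$ between them. The map $\varphi^{2^k}$ interchanges $\Delta_{k+1}$ and $D_k$, and $\mu(D_k)=2^{-k-1}$.
- The cycles are a fixed point $z_*\notin\Delta_0$ and, for each $k\ge0$, one cycle of period $2^k$, which passes through a point $z_k\in G_k$.
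- For some $\tau\in(0,1)$ we have $|G_k|\ge c\tau^k$, and $|(\varphi^{2^k})'|\le C$ on $\Delta_k$.

The map $\varphi^{2^k}$ fixes $z_k$ and moves each endpoint of $G_k$ by at least $|G_k|$. So $z_k$ has distance at least $|G_k|/(1+C)$ from these endpoints. It follows that $D_k$ has distance at least $c'\tau^k$ from $z_*$ and from every $z_j$.

We can therefore choose smooth functions $b_k\ge0$, supported in a common compact set, that equal 1 on $D_k$, vanish at $z_*$ and at all $z_j$, and satisfy $|b_k^{(i)}|\le C_i\tau^{-ik}$. Then
$$\psi=e^4\sum_{k\ge0}e^{-k^2}b_k$$
belongs to $C_c^\infty(\mathbb R)$, and $w(O)=0$ for *every* cycle. However,
$$\int\log\psi\,d\mu\ge4-\sum_{k\ge0}k^22^{-k-1}=1 .$$
By (6), $\rho\ge e$, so $T$ is not power bounded.

**6.3. Degree one and dimension two.** Let $u(x)=\exp(-1/\sin^2x)$, extended by 0 on $\pi\mathbb Z$, and let $v=-e^{-u}$. For every $j$ and $\varepsilon\in(0,1)$ we have $|u^{(j)}|\le C_{j,\varepsilon}u^{1-\varepsilon}$. By the chain rule, each derivative of the power $v^n$ is uniformly $O(n^\varepsilon)$ for every $\varepsilon>0$.

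Since $\sum_{j=1}^nv^j=(v-v^{n+1})/(1-v)$ and $1-v\ge1$, the operator $C_{v,\mathrm{id}}$ is mean ergodic. It is not power bounded, because $v^{2n}$ has a discontinuous pointwise limit.

The same happens on $\mathcal S(\mathbb R^2)$ for the cubic map $\Phi(z)=z(3-|z|^2)/2$, $z\in\mathbb C=\mathbb R^2$. Its radial part $h(r)=r(3-r^2)/2$ maps $[0.8,1.2]$ into $[0.9,1.1]$. On $[0.8,1.2]$ the iterates $h^n$ tend to 1 exponentially fast in every $C^k$ norm.

Let ξ be a smooth cutoff supported in $(0.8,1.2)$ and equal to 1 on $[0.9,1.1]$. With the weight $\xi(r)v(\vartheta)$,
$$T^nf(re^{i\vartheta})=\xi(r)\,v(\vartheta)^n\,f(h^n(r)e^{i\vartheta}).$$
This differs from $\xi(r)v(\vartheta)^nf(e^{i\vartheta})$ by a null sequence in $\mathcal S(\mathbb R^2)$. So $T$ is mean ergodic but not power bounded.

**6.4. Real-analytic symbols.** Theorems A and B remain true, with $\psi\in\mathcal O_M(\mathbb R)$, for every real-analytic φ such that $C_\varphi$ acts on $\mathcal S$ and $|\varphi(x)|\ge|x|^{1+\delta}$ for some $\delta>0$ and all large $|x|$. An example is $\cosh x+c$. Only three points need comment.

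- By [6], every derivative of such a φ is bounded by $C(1+|\varphi|)^q$ for some $C$ and $q$. This gives (2), with $1+\delta$ in place of $3/2$ and a different norm on the right.
- The zeros of $\varphi^m-\mathrm{id}$, and those of $\varphi^m-y$ for constant $y$, are isolated and have finite multiplicity.
- Fatou's theorem is replaced by a theorem of Martens, de Melo and van Strien [9]: for a smooth self-map of a compact interval with non-flat critical points, all cycles of sufficiently large period are repelling. Apply it to such an extension of $\varphi|_I$, and note that φ has finitely many cycles of each period.
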